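\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H}
\newcommand{\ve}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\title[Harmonic functions and volume doubling with optimal exponents]
{Sub-Riemannian Ricci bounds, harmonic functions of polynomial growth and volume doubling: the optimal exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be the horizontal Laplacian of a complete totally geodesic Riemannian foliation of Yang-Mills type, with nonnegative horizontal Ricci curvature and with bounded, uniformly generating torsion. Write $m$ for the rank and $q$ for the corank. We prove that:
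\begin{itemize}
\item the $L$-harmonic functions of growth order at most $N$ form a space of dimension $O(N^{m+q-1})$, which exceeds the corresponding dimension for a Carnot group by at most a factor depending on $m$ alone;
\item volume doubling holds globally with exponent $m+2q$.
\end{itemize}
Both exponents are optimal. Thus volume is governed by the Hausdorff dimension, but harmonic functions are counted by the topological dimension. The results cover all complete Sasakian manifolds with nonnegative Tanaka-Webster Ricci curvature. In dimension three we obtain the exact comparison with the Heisenberg group, with rigidity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L$ be a diffusion operator on a connected manifold $\M$, with associated distance $d$. Fix $o\in\M$ and, for real $N\ge0$, set
\[
\Ha_N=\{u\in C^\infty(\M)\mid Lu=0,\ |u|\le C_u(1+d(o,\cdot))^N\}.
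\]
Yau conjectured that $\Ha_N$ is finite dimensional when $L$ is the Laplacian of a complete $n$-manifold with $\mathrm{Ric}\ge0$. Colding and Minicozzi \cite{CM1} proved this using only volume doubling and the Poincar\'e inequality. The optimal order,
\begin{equation}\label{CML}
\dim\Ha_N\le C(n)(1+N)^{n-1},
\end{equation}
is due to the same authors \cite{CM2} and to Li \cite{Li}.

In sub-Riemannian geometry, the role of the condition $\mathrm{Ric}\ge0$ is played by the generalized curvature-dimension inequality CD$(0,\rho_2,\kappa,m)$ of Baudoin and Garofalo \cite{BG}:
\begin{equation}\label{CD}
\Gamma_2(f)+\nu\Gamma_2^Z(f)\ge\frac1m(Lf)^2-\frac\kappa\nu\Gamma(f)+\rho_2\Gamma^Z(f),\qquad \nu>0 .
\end{equation}
From \eqref{CD}, Baudoin, Bonnefont and Garofalo \cite{BBG} derived global doubling and Poincar\'e inequalities, and hence the finiteness of $\dim\Ha_N$. For pseudohermitian manifolds see also \cite{CCHT}.

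This route does not lead to \eqref{CML}. It produces a power of $N$ governed by the doubling exponent, which is at least the Hausdorff dimension. On the Heisenberg group $\mathbb H^1$ the Hausdorff dimension is $4$, yet $\dim\Ha_N$ grows like $N^2$, as in $\R^3$. In this paper we show that a Ricci bound is enough to recover \eqref{CML}, with $n$ the \emph{topological} dimension. We also determine the optimal doubling exponent.

We work in the main geometric class in which \eqref{CD} is known to hold. Let $(\M,g)$ be a complete connected Riemannian manifold of dimension $n=m+q$, with $m\ge2$, $q\ge1$ and volume measure $\mu$. Suppose that $\M$ carries a foliation with totally geodesic leaves of dimension $q$, for which $g$ is bundle-like. Let $V$ be the bundle tangent to the leaves and $H=V^\perp$, and put
\[
L=\operatorname{div}\nabla_H,\qquad \Gamma(f)=|\nabla_Hf|^2,\qquad\Gamma^Z(f)=|\nabla_Vf|^2 .
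\]
The torsion of the Bott connection is $T(X,Y)=-[X,Y]_V$ for horizontal $X,Y$. With $X_1,\dots,X_m$ an orthonormal basis of $H$, our assumptions are:
\begin{itemize}
\item[(A.1)] The horizontal Ricci curvature of the Bott connection is nonnegative.
\item[(A.2)] The Yang-Mills condition $\sum_i(\nabla_{X_i}T)(X_i,\cdot)=0$ holds.
\item[(A.3)] There are $\kappa,\rho_2>0$ such that, for all $X\in H$ and $Z\in V$,
\[
\sum_j|T(X,X_j)|^2\le\kappa|X|^2,\qquad \sum_{i,j}\langle T(X_i,X_j),Z\rangle^2\ge4\rho_2|Z|^2 .
\]
\end{itemize}
These imply \eqref{CD} and the standing hypotheses of \cite{BBG}, see \cite{BG,BKW,GT}. No assumption is made on the curvature of the leaves, on their being closed, or on the volume growth of $\M$.

Let $e_N$ be the dimension of the space of harmonic polynomials of degree at most $N$ on $\R^m$, and set
\[
E_N(m,q)=\sum_{0\le j\le N/2}\binom{j+q-1}{j}\,e_{N-2j}.
\]
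As $N\to\infty$, this number is comparable to $N^{m+q-1}$. Our main result is the following.

\begin{theorem}\label{T:main}
Assume \emph{(A.1)--(A.3)}. There is a constant $C(m)$, depending on $m$ only, such that
\[
\dim\Ha_N\le C(m)\,E_N(m,q)\qquad\text{for every }N\ge0.
\]
In particular, $\dim\Ha_N\le C(n)(1+N)^{n-1}$.
\end{theorem}

The estimate is optimal up to the factor $C(m)$. Indeed, a Carnot group of step two with layers of dimensions $m$ and $q$ satisfies (A.1)--(A.3). Its polynomials have Hilbert series $(1-t)^{-m}(1-t^2)^{-q}$, and $L$ lowers the degree by two, so that $\dim\Ha_N\ge E_N(m,q)$.

Volume obeys a different exponent. Write $B(x,r)$ for the sub-Riemannian ball.

\begin{theorem}\label{T:doubling}
Assume \emph{(A.1)--(A.3)} and let $Q=m+2q$. There is $C=C(m,q,\kappa,\rho_2)$ such that
\[
\mu(B(x,R))\le C\left(\frac Rr\right)^Q\mu(B(x,r)),\qquad x\in\M,\quad 0<r\le R.
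\]
\end{theorem}

No smaller exponent is possible on any such manifold, because $\mu(B(x,r))$ is comparable to $r^Q$ as $r\to0$. The Li-Yau inequality of \cite{BG} leads to the larger exponent $D=(1+\frac{3\kappa}{2\rho_2})m$, see \cite{BBG} and the general theory of Baudoin and Yang \cite{BY}. For Sasakian manifolds, volume comparison theorems were obtained through Jacobi fields in \cite{AL} in dimension three, and in \cite{LL} under hypotheses stronger than a Ricci bound.

A complete Sasakian manifold of dimension $2k+1$ with nonnegative Tanaka-Webster Ricci curvature satisfies (A.1)--(A.3) with $m=2k$ and $q=1$. Here $D=2k+6$, whereas Theorem \ref{T:doubling} has exponent $2k+2$ and Theorem \ref{T:main} gives $\dim\Ha_N\le C(k)(1+N)^{2k}$. For the smaller class of CR functions, sharp dimension estimates were proved in \cite{CHL} under nonnegative bisectional curvature. When $k=1$ the constant in Theorem \ref{T:main} can be removed.

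\begin{theorem}\label{T:three}
Let $\M$ be a complete Sasakian three-manifold with nonnegative Tanaka-Webster curvature. For every integer $N\ge0$,
\[
\dim\Ha_N\le\frac{(N+1)(N+2)}2 .
\]
Equality holds for some $N\ge2$ if and only if $\M$ is the Heisenberg group $\mathbb H^1$.
\end{theorem}

For linear growth there is an exact bound in every dimension, and it does not require a foliation.

\begin{theorem}\label{T:linear}
In the general framework of \cite{BBG}, the inequality \eqref{CD} implies $\dim\Ha_1\le m+1$.
\end{theorem}

The Riemannian counterparts of the last two theorems are due to Li and Tam \cite{LT1,LT2}. We do not know whether Theorem \ref{T:main} extends to the abstract framework of \cite{BBG}, nor whether one can take $C(m)=1$ on Sasakian manifolds of higher dimension. In the Riemannian case the exact comparison with $\R^n$ has recently been shown to fail \cite{OAI}.

Let us describe the proof of Theorem \ref{T:main}. We first show that every $u\in\Ha_N$ is a polynomial of degree at most $N/2$ along each leaf. This is in the spirit of the Liouville theorems of Avellaneda and Lin \cite{AvL} and of Alexopoulos \cite{Al}, although here no group need act on $\M$. Next, the squared norm of the leading coefficient is constant on leaves and subharmonic. We prove that functions which vary slowly along the leaves satisfy a Li-Yau inequality with dimension $m$ in place of $D$, and this gives a mean value inequality with exponent $m$. Finally, we count the leading coefficients by the trace method of Li \cite{Li}, using heat kernel measures instead of a volume on the leaf space. The same Li-Yau inequality yields Theorem \ref{T:doubling}.

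\section{Estimates for the heat semigroup}

\subsection{Framework}

By the \emph{general framework} we mean that of \cite{BBG}. There $L$ is a smooth, symmetric, locally subelliptic diffusion operator with carr\'e du champ $\Gamma$, and $\Gamma^Z\ge0$ is an auxiliary first-order form. One sets $\Gamma_2(f)=\frac12L\Gamma(f)-\Gamma(f,Lf)$ and $\Gamma^Z_2(f)=\frac12L\Gamma^Z(f)-\Gamma^Z(f,Lf)$, and assumes \eqref{CD} together with the hypotheses (H.1)--(H.5) of that paper. In particular, closed balls are compact and the heat semigroup $P_t$ is conservative. Moreover, there are $h_k\in C_0^\infty(\M)$ with $0\le h_k\nearrow1$ and $\|\Gamma(h_k)\|_\infty+\|\Gamma^Z(h_k)\|_\infty\to0$.

Sections \ref{SS:prelim}, \ref{SS:interior} and \ref{SS:linear} use only this framework. Everywhere else we assume (A.1)--(A.3). Unless otherwise indicated, $C$ and $c$ are positive constants depending on $m,\kappa,\rho_2$ and, in the foliated case, on $q$. A function is \emph{basic} if it is constant on leaves.

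\subsection{Preliminary results}\label{SS:prelim}

We use three results from \cite{BBG}. First, by Theorems 3.1 and 4.1 there, $\mu$ is doubling and the heat kernel satisfies
\begin{equation}\label{gauss}
\frac{c\,e^{-Cd(x,y)^2/t}}{\mu(B(x,\sqrt t))}\le p(x,y,t)\le\frac{C\,e^{-d(x,y)^2/(5t)}}{\mu(B(x,\sqrt t))}.
\end{equation}
Next, let $f=\ve+\varphi$ with $\ve>0$ and $0\le\varphi\in C_0^\infty(\M)$. Fix a point of $\M$, and let $a,b>0$ and $\gamma$ be $C^1$ functions on $[0,t]$. Theorem 2.1 of \cite{BBG}, which comes from \cite{BG}, states that
\begin{align}\label{entropy}
&a(t)P_t\Big(\frac{\Gamma(f)}f\Big)+b(t)P_t\Big(\frac{\Gamma^Z(f)}f\Big)-a(0)\frac{\Gamma(P_tf)}{P_tf}-b(0)\frac{\Gamma^Z(P_tf)}{P_tf}\\
&\quad\ge\int_0^t\Big(a'-\frac{2\kappa a^2}b-\frac{4a\gamma}m\Big)\Phi_1\,ds+\int_0^t(b'+2\rho_2a)\Phi_2\,ds\notag\\
&\qquad+\frac4m\Big(\int_0^ta\gamma\,ds\Big)LP_tf-\frac2m\Big(\int_0^ta\gamma^2ds\Big)P_tf.\notag
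\end{align}
Here $\Phi_1(s)=P_s(\Gamma(P_{t-s}f)/P_{t-s}f)\ge0$, and $\Phi_2\ge0$ is defined in the same way with $\Gamma^Z$. Finally, Corollary 2.5 of \cite{BBG} gives
\begin{equation}\label{rls}
\frac{t\Gamma(P_tf)+\rho_2t^2\Gamma^Z(P_tf)}{P_tf}\le\Big(1+\frac{2\kappa}{\rho_2}\Big)\big[P_t(f\ln f)-P_tf\ln P_tf\big].
\end{equation}

Call $f$ \emph{admissible} if it is smooth and $f$, $\Gamma(f)$, $\Gamma^Z(f)$ have polynomial growth. In the foliated case we also allow $f$ to be only locally Lipschitz for $g$.

\begin{lemma}\label{L:linear}
For admissible $f$ and $t,\nu>0$,
\begin{gather}
t\Gamma(P_tf)+t^2\Gamma^Z(P_tf)\le C\big[P_t(f^2)-(P_tf)^2\big],\label{rp}\\
\Gamma(P_tf)+\nu\Gamma^Z(P_tf)+\frac{2t}m(LP_tf)^2\le e^{2\kappa t/\nu}P_t\big(\Gamma(f)+\nu\Gamma^Z(f)\big).\label{be}
\end{gather}
If $\Gamma^Z(f)=0$, then $\Gamma^Z(P_tf)=0$ and
\begin{equation}\label{bebasic}
\Gamma(P_tf)+\frac{2t}m(LP_tf)^2\le P_t\Gamma(f).
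\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $0\le f\in C_0^\infty(\M)$. Apply \eqref{rls} and \eqref{entropy} to $1+\theta f$ at a point $x$, with
\[
a(s)=e^{2\kappa s/\nu},\qquad b=\nu a,\qquad\gamma\equiv\theta LP_tf(x).
\]
Dividing by $\theta^2$ and letting $\theta\to0^+$ gives \eqref{rp} and \eqref{be}.

Both inequalities are unchanged when a constant is added to $f$. For a general admissible $f$, truncate it smoothly, add a constant to make it nonnegative, multiply by $h_k$, and mollify if necessary. When these approximations are removed, the right-hand sides converge by \eqref{gauss} and dominated convergence. The left-hand sides converge because, by hypoellipticity, locally bounded convergence of solutions of the heat equation implies convergence of their derivatives. For the last assertion let $\nu\to\infty$.
\end{proof}

We will also use two standard consequences of the nonexplosion of the diffusion and of \eqref{gauss}. If $f$ is smooth and $f,\Gamma(f),Lf$ have polynomial growth, then Dynkin's formula
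\begin{equation}\label{dynkin}
P_tf=f+\int_0^tP_sLf\,ds
\end{equation}
holds. If $f$ is smooth and bounded with $Lf\ge0$, then $P_tf\ge f$.

\subsection{Cutoff functions and interior estimates}\label{SS:interior}

We construct cutoff functions by heat regularization, as is customary under Ricci bounds.

\begin{lemma}\label{L:cutoff}
For $x\in\M$ and $r>0$ there is $\eta\in C_0^\infty(\M)$, $0\le\eta\le1$, which equals $1$ on $B(x,r)$, vanishes outside $B(x,3r)$, and satisfies
\[
r^2\Gamma(\eta)+r^4\Gamma^Z(\eta)+r^2|L\eta|\le C.
\]
\end{lemma}

\begin{proof}
Choose a smooth $f$ with $\mathbf 1_{B(x,3r/2)}\le f\le\mathbf 1_{B(x,5r/2)}$, and let $\zeta=P_{2t}f$ with $t=cr^2$. For small $c$, doubling, \eqref{gauss} and $P_t1=1$ give $\zeta\ge3/4$ on $B(x,r)$ and $\zeta\le1/4$ outside $B(x,3r)$. By \eqref{rp}, $t\Gamma(\zeta)+t^2\Gamma^Z(\zeta)\le C$. Applying \eqref{be} to $P_tf$ with $\nu=t$, and then \eqref{rp}, we get $t|L\zeta|\le C$. Now compose $\zeta$ with a fixed smooth function which vanishes below $1/4$ and equals $1$ above $3/4$.
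\end{proof}

\begin{lemma}\label{L:interior}
If $Lv=0$ on $\M$, then for all $x\in\M$ and $r>0$,
\begin{equation}\label{interior}
v(x)^2+r^2\Gamma(v)(x)+r^4\Gamma^Z(v)(x)\le\frac C{\mu(B(x,r))}\int_{B(x,r)}v^2d\mu .
\end{equation}
\end{lemma}

\begin{proof}
Take $\eta$ from Lemma \ref{L:cutoff}, and let $I$ be the mean of $v^2$ on $B(x,4r)$. The function $\psi=L(\eta v)=2\Gamma(\eta,v)+vL\eta$ vanishes on $B(x,r)$. By Caccioppoli's inequality, $\int\psi^2d\mu\le Cr^{-4}\mu(B(x,r))I$. Doubling and \eqref{gauss} then give, for $s\le r^2$,
\[
P_s(\psi^2)(x)\le Cr^{-4}e^{-r^2/(6s)}I,\qquad P_{r^2}(\eta^2v^2)(x)\le CI.
\]
We apply \eqref{rp} to each term of the identity $\eta v=P_{r^2}(\eta v)-\int_0^{r^2}P_s\psi\,ds$. At $x$ this yields
\[
|v|+r\sqrt{\Gamma(v)}+r^2\sqrt{\Gamma^Z(v)}\le C\sqrt I\Big(1+\int_0^{r^2}e^{-r^2/(12s)}\frac{ds}s\Big)\le C\sqrt I .
\]
Replace $r$ by $r/4$.
\end{proof}

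The following absorption argument is classical.

\begin{lemma}\label{L:absorb}
Let $\varrho$ be a pseudo-distance, and let $w\ge0$ be bounded on $\{\varrho(x_0,\cdot)<r\}$. Suppose that for some $k>0$
\[
w(x)\le2^{-k-1}\sup_{\varrho(x,\cdot)<s}w+As^{-k}\qquad\text{whenever }\varrho(x_0,x)+s\le r.
\]
Then $w(x_0)\le2^{k+1}Ar^{-k}$.
\end{lemma}

\begin{proof}
Let $W$ be the supremum of $(r-\varrho(x_0,x))^kw(x)$ over $\{\varrho(x_0,\cdot)<r\}$. The hypothesis with $s=(r-\varrho(x_0,x))/2$ gives $W\le W/2+2^kA$.
\end{proof}

\subsection{A Li-Yau inequality with the horizontal dimension}

\begin{proposition}\label{P:LY}
Let $f\ge0$, $f\not\equiv0$, be bounded and Lipschitz for $g$. Suppose that $\Gamma^Z(f)\le\ell^{-2}f^2$ for some $\ell\in(0,\infty]$. Then for $t,\nu>0$,
\begin{equation}\label{LY}
\Gamma(\ln P_tf)\le\Big(1+\frac{2\kappa t}{5\nu}\Big)\partial_t\ln P_tf+\frac m{2t}\Big(1+\frac{\kappa t}\nu\Big)^2+\frac\nu{\ell^2}.
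\end{equation}
If $\ell<\infty$, then
\begin{equation}\label{harnack1}
P_sf(x)\le C(\ell/s)^{m/2}P_\ell f(x),\qquad0<s\le\ell.
\end{equation}
If $f$ is basic, then
\begin{equation}\label{harnack2}
P_sf(x)\le P_tf(y)\Big(\frac ts\Big)^{m/2}\exp\Big(\frac{d(x,y)^2}{4(t-s)}\Big),\qquad0<s<t.
\end{equation}
\end{proposition}

\begin{proof}
For $\tau>0$, choose in \eqref{entropy}
\[
a(s)=(t+\tau-s)^2,\qquad b\equiv\nu t^2,\qquad\gamma=\frac m4\Big(\frac{a'}a-\frac{2\kappa a}b\Big).
\]
The coefficient of $\Phi_1$ vanishes, and the terms containing $\Phi_2$ and $b(0)$ may be discarded. We apply the resulting inequality to mollifications of $h_kf+\ve$. As in Lemma \ref{L:linear}, it passes to the limit and holds for $f_\ve=f+\ve$.

Now let $\tau\to0$. The term containing $a(t)=\tau^2$ disappears, and
\begin{gather*}
\frac4m\int_0^ta\gamma\,ds\to-t^2\Big(1+\frac{2\kappa t}{5\nu}\Big),\\
\frac2m\int_0^ta\gamma^2ds\to\frac m2\int_0^t\Big(1+\frac{\kappa s^3}{\nu t^2}\Big)^2ds\le\frac{mt}2\Big(1+\frac{\kappa t}\nu\Big)^2.
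\end{gather*}
Moreover $P_t(\Gamma^Z(f_\ve)/f_\ve)\le\ell^{-2}P_tf_\ve$. Dividing by $t^2P_tf_\ve$ and letting $\ve\to0$ proves \eqref{LY}.

With $\nu=\ell$ and $t\le\ell$, \eqref{LY} gives $\partial_t\ln P_tf\ge-\frac m{2t}-\frac C\ell$, and \eqref{harnack1} follows. If $f$ is basic, we take $\ell=\infty$ and let $\nu\to\infty$, obtaining $\Gamma(\ln P_tf)\le\partial_t\ln P_tf+\frac m{2t}$. Integrating this along a minimizing horizontal curve, as in \cite{LY}, gives \eqref{harnack2}.
\end{proof}

\section{Volume doubling with the optimal exponent}

\subsection{The geometry of the leaves}\label{SS:leaves}

We recall some standard facts on totally geodesic Riemannian foliations, see \cite{He,GW}. Locally the foliation is given by a Riemannian submersion, and a horizontal vector field is called basic if it is locally a horizontal lift. A geodesic which is horizontal at one point is horizontal throughout. The flow of a basic field maps leaves to leaves by local isometries.

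Let $\Delta_V$ be the Laplacian along the leaves. It is $\mu$-symmetric with carr\'e du champ $\Gamma^Z$, and it commutes with basic fields. Locally $L=\sum X_i^2+X_0$ with basic $X_0,\dots,X_m$, so that
\begin{equation}\label{commute}
L\Delta_V=\Delta_VL.
\end{equation}
Also, for any orthonormal basis $X_1,\dots,X_m$ of $H_x$,
\begin{equation}\label{trace}
Lf(x)=\sum_{i=1}^m\frac{d^2}{dt^2}\Big|_{t=0}f(\exp_xtX_i).
\end{equation}

Let $\iota:F\to\M$ be the universal Riemannian covering of a leaf; $F$ is complete. A vector $X\in H_{\iota(p_0)}$ extends uniquely to a horizontal field $\overline X$ along $\iota$ which is locally the restriction of a basic field. This extension preserves inner products. For each $t$, the map
\begin{equation}\label{slide}
\iota_t^X(p)=\exp_{\iota(p)}\big(t\overline X(p)\big)
\end{equation}
is a local isometry from $F$ to a leaf, hence again a universal covering. Since $\M$ is connected, the same $F$ therefore covers every leaf. By a \emph{parametrization} we mean any Riemannian covering $\iota$ of a leaf by $F$. We write $d_F$ for the distance of $F$.

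The next lemma rests on the familiar fact that bounded Killing fields form a Lie algebra of compact type; compare \cite{Wo}.

\begin{lemma}\label{L:leaf}
The manifold $F$ is homogeneous. Moreover:
\begin{itemize}
\item[(i)] There is a compact connected group $K$ of isometries of $F$ whose orbits are mutually isometric and are the fibers of a Riemannian submersion $\pi:F\to\R^a$, for some $0\le a\le q$.
\item[(ii)] The volume $v(s)$ of a ball of radius $s$ in $F$ satisfies $v(s')\le C(s'/s)^qv(s)$ for $s\le s'$.
\item[(iii)] For every parametrization, $d(\iota(p),\iota(p'))\le C\sqrt{d_F(p,p')}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathfrak g$ be the space of bounded Killing fields of $F$. Isometries of $F$ preserve $\mathfrak g$ and its supremum norm. Hence $\mathfrak g$ is a Lie algebra, and John's ellipsoid gives an invariant Euclidean norm on it with
\[
\|W\|_\infty\le|W|_{\mathfrak g}\le\sqrt{\dim\mathfrak g}\,\|W\|_\infty,\qquad\dim\mathfrak g\le q(q+1)/2 .
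\]
Basic fields preserve $V$ and the metric on $V$, and so do their brackets. For basic $X,Y$, the horizontal part of $[X,Y]$ is basic. It follows that $T(X,Y)$ is Killing on the leaves. Thus the fields $T(\overline X_i,\overline X_j)$ belong to $\mathfrak g$.

By the second inequality in (A.3), every unit vector tangent to $F$ is a value of some $\sum c_{ij}T(\overline X_i,\overline X_j)$ with $\sum c_{ij}^2\le1/(4\rho_2)$. By the first inequality, this field has supremum norm at most $\sqrt{m\kappa/(4\rho_2)}$. Consequently the connected group $G$ generated by $\mathfrak g$ is transitive. Furthermore, the metric induced on $F$ by the bi-invariant metric of $G$ is $C$-bi-Lipschitz to the given one. The induced metric has nonnegative sectional curvature by O'Neill's formula, so (ii) follows from the Bishop-Gromov theorem.

Since $\mathfrak g$ has an invariant inner product, $G=AK$ with $A$ connected and central, and $K$ compact, connected and semisimple. The group $A$ permutes the $K$-orbits transitively and commutes with $K$. Hence these orbits are isometric and of a single type, and $F\to F/K$ is a Riemannian submersion. The quotient has a transitive abelian group of isometries, so it is complete and flat. It is simply connected, because $F$ is and the fibers are connected. This proves (i).

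For (iii), take $\eta$ from Lemma \ref{L:cutoff} with $x=\iota(p)$. Since $|\nabla_V\eta|\le Cr^{-2}$, we have $\eta(\iota(p'))>0$ as soon as $d_F(p,p')<r^2/C$. In that case $d(\iota(p),\iota(p'))<3r$.
\end{proof}

\subsection{Averaging along the leaves}

\begin{proof}[Proof of Theorem \ref{T:doubling}]
Put $\ell=R^2$. Choose $\eta\in C_0^\infty(\M)$ with $\mathbf 1_{B(x,2r)}\le\eta\le\mathbf 1_{B(x,3r)}$, and define
\[
f(\iota(p))=\frac1J\int_Fe^{-d_F(p,p')/\ell}\,\eta(\iota(p'))\,dp',\qquad J=\int_Fe^{-d_F(p,p')/\ell}\,dp'.
\]
By Lemma \ref{L:leaf}, $J$ does not depend on $p$ and $J\le Cv(\ell)$. Two parametrizations of a leaf differ by an isometry of $F$, so $f$ is a well defined function on $\M$ with $0\le f\le1$.

Along the leaves, $|\nabla_Vf|\le f/\ell$. Using the parametrizations \eqref{slide}, we see that $f$ is $\|\nabla_H\eta\|_\infty$-Lipschitz along horizontal geodesics. Two nearby points are joined by a horizontal geodesic followed by a path in a leaf, of total length comparable to their Riemannian distance. Hence $f$ is Lipschitz for $g$, and Proposition \ref{P:LY} applies.

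We claim that $\int f\,d\mu=\int\eta\,d\mu$. Consider the space of leafwise paths, up to leafwise homotopy with fixed endpoints. It fibers over $\M$ through the initial point, with fiber $F$, and so it carries the measure $d\mu\,d\vol_F$. In a local chart, this measure is the product of the transverse volume and the volumes of the plaques through the two endpoints. Holonomy preserves the transverse volume, so the measure is invariant under reversal of paths. The claim follows because the kernel $e^{-d_F/\ell}$ is symmetric.

Let $y\in B(x,r)$. By Lemma \ref{L:leaf}(iii), $\eta=1$ on the leafwise ball of radius $cr^2$ about $y$. By Lemma \ref{L:leaf}(ii), therefore,
\[
f(y)\ge c\,\frac{v(cr^2)}{v(R^2)}\ge c\Big(\frac rR\Big)^{2q}.
\]
Combining this with \eqref{gauss} and \eqref{harnack1}, we find
\[
c\Big(\frac rR\Big)^{2q}\le P_{r^2}f(x)\le C\Big(\frac Rr\Big)^mP_{R^2}f(x)\le C\Big(\frac Rr\Big)^m\frac{\mu(B(x,3r))}{\mu(B(x,R))}.
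\]
Since $\mu(B(x,3r))\le C\mu(B(x,r))$, the theorem follows.
\end{proof}

\section{$L$-harmonic functions with polynomial growth}

\subsection{Behavior along the leaves}

\begin{lemma}\label{L:nilpotent}
If $Lv=0$ on $\M$, then $|\Delta_Vv(x)|\le Cr^{-4}\sup_{B(x,r)}|v|$ for all $x$ and $r$. Consequently $\Delta_V$ maps $\Ha_N$ into $\Ha_{N-4}$ if $N\ge4$, and it annihilates $\Ha_N$ if $N<4$.
\end{lemma}

\begin{proof}
By \eqref{commute}, $w=\Delta_Vv$ is $L$-harmonic. Let $\eta$ be the cutoff function of Lemma \ref{L:cutoff} for $B(x,s)$. Using \eqref{interior} for both $v$ and $w$, we have
\begin{align*}
\mu(B(x,s))\,w(x)^2&\le C\int\eta w^2d\mu=-C\int\Gamma^Z(\eta w,v)\,d\mu\\
&\le C\mu(B(x,s))\,s^{-4}\sup_{B(x,4s)}|w|\sup_{B(x,4s)}|v|.
\end{align*}
After renaming the radius, Young's inequality gives
\[
|w(x)|\le2^{-5}\sup_{B(x,s)}|w|+Cs^{-4}\sup_{B(x,s)}|v|.
\]
Lemma \ref{L:absorb} with $k=4$ proves the estimate. For the consequences, take $r=1+d(o,x)$ when $N\ge4$, and let $r\to\infty$ when $N<4$.
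\end{proof}

Let $\mathcal P_j$ be the space of functions $P\circ\pi$ on $F$, where $P$ is a polynomial of degree at most $j$ on $\R^a$.

\begin{proposition}\label{P:poly}
If $u\in\Ha_N$, then $u\circ\iota\in\mathcal P_{\lfloor N/2\rfloor}$ for every parametrization $\iota$.
\end{proposition}

\begin{proof}
Let $\varphi=u\circ\iota$, and let $\Delta_F$ be the Laplacian of $F$. By Lemmas \ref{L:leaf}(iii) and \ref{L:nilpotent}, each $\Delta_F^i\varphi$ has growth order at most $N/2$ on $F$, and $\Delta_F^i\varphi=0$ for large $i$.

Averaging over $K$ commutes with $\Delta_F$. Since the fibers of $\pi$ have equal volume, $\Delta_F$ acts on $K$-invariant functions as the Laplacian of $\R^a$. Thus the $K$-average of $\varphi$ is $P\circ\pi$, with $P$ polyharmonic and of growth order at most $N/2$. The Fourier transform of $P$ is supported at the origin, so $P$ is a polynomial of degree at most $N/2$.

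Suppose that $\varphi\ne P\circ\pi$, and let $\psi$ be the last nonzero function in the sequence $\Delta_F^i(\varphi-P\circ\pi)$. Then $\psi$ is harmonic on $F$, has polynomial growth, and has mean zero on every fiber of $\pi$. Let $\chi=e^{-\ve|\pi|}$. The Poincar\'e inequality on the fibers, followed by Caccioppoli's inequality, gives
\[
\int_F\chi^2\psi^2\le C_F\int_F\chi^2|\nabla\psi|^2\le4C_F\,\ve^2\int_F\chi^2\psi^2<\infty .
\]
For small $\ve$ this forces $\psi=0$, a contradiction.
\end{proof}

We may therefore filter $\Ha_N$ by the subspaces
\[
\Ha_N^j=\{u\in\Ha_N\mid u\circ\iota\in\mathcal P_j\text{ for every parametrization }\iota\},\qquad0\le j\le N/2,
\]
with $\Ha_N^{-1}=\{0\}$. To measure the leading coefficient of $u\in\Ha_N^j$ at $x$, we introduce the quadratic form
\[
\mathcal B_x(u)=\Delta_V^j(u^2)(x).
\]

\begin{proposition}\label{P:leading}
The form $\mathcal B_x$ is nonnegative on $\Ha_N^j$ and has rank at most $\binom{j+q-1}j$. For $u\in\Ha_N^j$, the function $f(x)=\mathcal B_x(u)$ is smooth and basic, and $f\equiv0$ exactly when $u\in\Ha_N^{j-1}$. It satisfies $f\le C_u(1+d(o,\cdot))^{2(N-2j)}$ and
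\begin{equation}\label{sub}
f\ge0,\qquad Lf\ge0,\qquad\Gamma(f)\le2fLf.
\end{equation}
\end{proposition}

\begin{proof}
If $a=0$ and $j\ge1$ there is nothing to prove, so we exclude this case. Let $\varphi=P\circ\pi\in\mathcal P_j$, and let $P_j$ be the homogeneous part of $P$ of degree $j$. Then $\Delta_F^j(\varphi^2)$ is the constant $\Delta^j(P_j^2)$. For $j\ge1$ this is a positive multiple of the mean of $P_j^2$ on the unit sphere.

Hence $[\varphi,\psi]=\Delta_F^j(\varphi\psi)$ is a nonnegative bilinear form on $\mathcal P_j$ with kernel $\mathcal P_{j-1}$, where $\mathcal P_{-1}=\{0\}$. Its rank is at most $\binom{j+q-1}j$. On the leaf parametrized by $\iota$ we have $f=[u\circ\iota,u\circ\iota]$. This proves the assertions on the sign and rank of $\mathcal B_x$ and on the vanishing of $f$, and shows that $f$ is basic. Smoothness is clear from the definition.

The map $\pi$ sends balls onto balls of the same radius. By equivalence of norms on polynomials and scaling,
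\[
f(\iota(p))\le C_js^{-2j}\sup_{d_F(p,\cdot)<s}(u\circ\iota)^2,\qquad s>0.
\]
The growth bound follows from Lemma \ref{L:leaf}(iii) with $s=(1+d(o,\iota(p)))^2$.

Finally, let $x=\iota(p)$, and let $X_1,\dots,X_m$ be an orthonormal basis of $H_x$. Then $\varphi_i(t)=u\circ\iota_t^{X_i}$ is a smooth curve in the finite dimensional space $\mathcal P_j$. It starts at $\varphi=u\circ\iota$, and
\[
f(\exp_xtX_i)=[\varphi_i(t),\varphi_i(t)].
\]
The fields $\overline X_i$ are orthonormal at every point of $F$, so \eqref{trace} gives $\sum_i\varphi_i''(0)=(Lu)\circ\iota=0$. Therefore
\[
Lf(x)=2\sum_i[\varphi_i'(0),\varphi_i'(0)],\qquad\Gamma(f)(x)=4\sum_i[\varphi,\varphi_i'(0)]^2 .
\]
Now \eqref{sub} follows from the Cauchy-Schwarz inequality.
\end{proof}

\subsection{A transverse mean value inequality}\label{SS:mean}

Let $\delta(x,y)$ be the Riemannian distance from $x$ to the leaf of $y$. The closure of that leaf is a union of leaves, so a shortest geodesic from $x$ to it is horizontal. By \eqref{slide}, this geodesic can be moved so as to start at any point of the leaf of $x$. It follows that $\delta(\cdot,y)$ is basic and $1$-Lipschitz, that $\delta$ is a pseudo-distance, and that
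\[
\delta(x,y)=\inf\{d(x,y')\mid y'\text{ lies in the leaf of }y\}.
\]
Thus $U(x,s)=\{\delta(x,\cdot)<s\}$ is the union of the leaves meeting $B(x,s)$. In particular, continuous basic functions are bounded on $U(x,s)$. These sets may have infinite volume, so we integrate over them with the probability measures
\[
d\sigma_R(y)=p(o,y,2R^2)\,d\mu(y).
\]
In the rest of this section, $C_m$ denotes a constant depending on $m$ only.

\begin{proposition}\label{P:mean}
Let $f$ be a smooth basic function satisfying \eqref{sub}. If $\delta(o,x)+s\le R$, then
\[
f(x)\le C_m\Big(\frac Rs\Big)^m\int_{U(x,s)}f\,d\sigma_R .
\]
\end{proposition}

\begin{proof}
Put $\delta_x=\delta(x,\cdot)$. By \eqref{bebasic}, $P_t\delta_x$ is basic, with $\Gamma(P_t\delta_x)\le1$ and $|LP_t\delta_x|\le\sqrt{m/(2t)}$. Integration in $t$ gives $|P_t\delta_x-\delta_x|\le\sqrt{2mt}$. Choose $t$ with $\sqrt{2mt}=s/4$, and compose $s^{-1}P_t\delta_x$ with a smooth function which equals $1$ below $1/4$ and vanishes above $1/2$. We obtain a smooth basic function $\chi$, supported in $U(x,s)$, with
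\[
0\le\chi\le1,\qquad\chi(x)=1,\qquad\Gamma(\chi)+|L\chi|\le C_ms^{-2}.
\]

Let $\psi=\chi^2f$. By \eqref{sub}, $4\chi|\Gamma(f,\chi)|\le\chi^2Lf+8f\Gamma(\chi)$. Hence
\[
L\psi=\chi^2Lf+4\chi\Gamma(f,\chi)+fL(\chi^2)\ge-C_ms^{-2}\sup_{U(x,s)}f.
\]
The functions $\psi,\Gamma(\psi),L\psi$ are basic and supported in $U(x,s)$, hence bounded. Let $\tau=c_ms^2$ with $c_m\le1$ small. Then \eqref{dynkin} gives
\[
f(x)\le P_\tau\psi(x)+2^{-m-1}\sup_{U(x,s)}f .
\]
The function $P_\tau\psi$ is basic, and the leaf of $x$ meets $B(o,R)$. So \eqref{harnack2} yields
\[
P_\tau\psi(x)\le C_m\Big(\frac Rs\Big)^mP_{2R^2}\psi(o)\le C_m\Big(\frac Rs\Big)^m\int_{U(x,s)}f\,d\sigma_R .
\]
The last two inequalities also hold for every pair $(x',s')$ with $\delta(x,x')+s'\le s$, and for such a pair $U(x',s')\subset U(x,s)$. Lemma \ref{L:absorb} with $k=m$ finishes the proof.
\end{proof}

\subsection{Counting the leading coefficients}

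\begin{proposition}\label{P:count}
Let $\mathcal K$ be a vector space of finite dimension $h$, and let $\mathcal B_x$, $x\in\M$, be nonnegative quadratic forms on $\mathcal K$ of rank at most $\beta$. Let $\alpha\ge0$. Suppose that for every $u\ne0$ the function $f(x)=\mathcal B_x(u)$ is smooth, basic and not identically zero, satisfies \eqref{sub}, and has growth order at most $2\alpha$. Then
\[
h\le C_m\,\beta\,(1+\alpha)^{m-1}.
\]
\end{proposition}

\begin{proof}
We may assume $h\ge1$. Define
\[
A_{R,r}(u)=\int_{U(o,r)}\mathcal B_x(u)\,d\sigma_R(x),
\]
and compute determinants in a fixed basis of $\mathcal K$. For large $R$, the form $A_{R,R}$ is positive definite and $\det A_{R,R}=O(R^{2\alpha h})$. Hence there is such an $R$ with
\[
\det A_{2R,2R}\le2^{(2\alpha+1)h}\det A_{R,R}.
\]
The function $f\mathbf 1_{U(o,R)}$ is an increasing limit of nonnegative bounded Lipschitz basic functions. Therefore \eqref{harnack2}, with $x=y=o$, gives $A_{R,R}\le2^mA_{2R,R}$.

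Let $k=\lceil\alpha\rceil+1$, and for $0\le i\le k$ set $r_i=R+iR/k$ and $A_i=A_{2R,r_i}$. We have shown that
\[
\frac{\det A_k}{\det A_0}\le2^{(2\alpha+m+1)h}\le2^{(m+1)kh}.
\]
Apply the inequality of arithmetic and geometric means to the $kh$ eigenvalues of the matrices $A_{i+1}^{-1}A_i$, $0\le i<k$. This gives
\begin{equation}\label{lower}
\sum_{i=0}^{k-1}\operatorname{tr}(A_{i+1}^{-1}A_i)\ge2^{-m-1}kh .
\end{equation}

For an upper bound, let $x\in U(o,r_i)$. The form $\mathcal B_x$ has at most $\beta$ nonzero eigenvalues relative to $A_{i+1}$. By Proposition \ref{P:mean}, with $2R$ in place of $R$ and $s=r_{i+1}-\delta(o,x)$, each of them is at most $C_m(R/s)^m$. Consequently,
\[
\sum_{i=0}^{k-1}\operatorname{tr}(A_{i+1}^{-1}A_i)\le C_m\beta\int_\M\sum_{i<k:\ r_i>\delta(o,x)}\Big(\frac R{r_{i+1}-\delta(o,x)}\Big)^md\sigma_{2R}(x).
\]
The denominators in the inner sum are at least $R/k,2R/k,3R/k,\dots$, in this order. Since $m\ge2$, that sum is at most $2k^m$. As $\sigma_{2R}$ is a probability measure, comparison with \eqref{lower} gives $h\le C_m\beta k^{m-1}$.
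\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $0\le j\le N/2$. By Proposition \ref{P:leading}, we can apply Proposition \ref{P:count} to any finite dimensional subspace of $\Ha_N^j/\Ha_N^{j-1}$, with $\alpha=N-2j$ and $\beta=\binom{j+q-1}j$. By Proposition \ref{P:poly} the filtration exhausts $\Ha_N$. Therefore
\[
\dim\Ha_N\le C_m\sum_{0\le j\le N/2}\binom{j+q-1}j(1+N-2j)^{m-1}.
\]
It remains to recall that $(1+\alpha)^{m-1}\le C_me_\alpha$ for all $\alpha\ge0$.
\end{proof}

\section{Exact bounds}

\subsection{Linear growth}\label{SS:linear}

\begin{proof}[Proof of Theorem \ref{T:linear}]
Let $u\in\Ha_1$. Letting $r\to\infty$ in \eqref{interior} shows that $\Gamma^Z(u)=0$ and that $\Gamma(u)$ is bounded. Then $\Gamma_2^Z(u)=0$, and \eqref{CD} with $\nu\to\infty$ gives $L\Gamma(u)\ge0$. Thus $P_t\Gamma(u)$ is nondecreasing in $t$. By \eqref{rp} its limit is constant, and this constant must be $\sup\Gamma(u)$. It follows that
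\[
\|u\|^2=\sup_\M\Gamma(u)=\lim_{t\to\infty}P_t\Gamma(u)(o)
\]
is a positive definite quadratic form on $\{u\in\Ha_1\mid u(o)=0\}$.

Let $u_1,\dots,u_k$ be orthonormal for this form, and put $w=\sum u_i^2$. The matrix $(\Gamma(u_i,u_j))$ is everywhere bounded by the identity, so
\[
\Gamma^Z(w)=0,\qquad\Gamma(w)\le4w,\qquad0\le Lw=2\sum_i\Gamma(u_i)\le2k.
\]
By \eqref{dynkin}, $P_tw(o)\le2kt$, and $LP_tw(o)=P_tLw(o)\to2k$ as $t\to\infty$. Now \eqref{bebasic} gives
\[
\frac{2t}m\big(LP_tw(o)\big)^2\le4P_tw(o)\le8kt .
\]
Dividing by $t$ and letting $t\to\infty$, we obtain $k\le m$.
\end{proof}

\subsection{Sasakian three-manifolds}

Here the leaves are the orbits of the Reeb field $Z$, and $\Gamma^Z(f)=(Zf)^2$. Let $S\ge0$ be the Gaussian curvature of the local quotient surfaces. It is a basic function, and a positive multiple of the Tanaka-Webster curvature. On basic functions, $L$ coincides both with the Laplacian of these surfaces and with that of $(\M,g)$. The next lemma is a form of Hadamard's three circles theorem; compare \cite{Liu}.

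\begin{lemma}\label{L:circles}
Let $k\ge1$ be an integer. Suppose that $u\in\Ha_{k+1}$ is basic and nonconstant, and that $du$ vanishes to order at least $k$ at $o$. Then $S(o)=0$, and $u\notin\Ha_N$ for $N<k+1$.
\end{lemma}

\begin{proof}
Write $\delta=\delta(o,\cdot)$, and let $\Sigma=\{\delta=0\}$ be the closure of the leaf of $o$. Where $du\ne0$, Bochner's formula on a surface gives
\[
L\ln|\nabla u|=S\ge0 .
\]
Shortest geodesics to $\Sigma$ are horizontal. The Laplacian comparison theorem in the local quotients along such a geodesic gives $L\delta\le1/\delta$ on $\M\setminus\Sigma$, in the barrier sense of Calabi \cite{Ca}. Hence $L\ln\delta\le0$ in the same sense. For $\lambda\ge0$, the basic function $\ln|\nabla u|-\lambda\ln\delta$ therefore obeys the strong maximum principle on $\M\setminus\Sigma$.

Let $M(r)=\max_{\delta\le r}\ln|\nabla u|$. Maxima of basic functions on such sets are attained, by Section \ref{SS:mean}. The function $M$ is nondecreasing, and the maximum principle on the sets $\{r_1\le\delta\le r_2\}$ shows that it is convex in $\ln r$.

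Since $u$ is basic, $du$ vanishes to order at least $k$ along all of $\Sigma$. By Taylor's formula, $M(r)-k\ln r$ is bounded above as $r\to0$. By \eqref{interior} it is also bounded above as $r\to\infty$. Being convex in $\ln r$, it equals a constant $\Lambda$, and $\Lambda$ is finite because $u$ is nonconstant. In view of \eqref{interior}, this excludes $u\in\Ha_N$ with $N<k+1$.

Moreover, $\ln|\nabla u|-k\ln\delta\le\Lambda$ on $\M\setminus\Sigma$, with equality at a point where $M(1)$ is attained. By the strong maximum principle, equality holds on a component $\Omega$ of $\M\setminus\Sigma$. On $\Omega$ we then have $S=kL\ln\delta\le0$. So $S$ vanishes on $\overline\Omega$, which meets $\Sigma$. As $S$ is constant on $\Sigma$, we conclude that $S(o)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:three}]
Let $b_N$ be the dimension of the space of basic functions in $\Ha_N$. By \eqref{interior}, $b_0=1$. In an isothermal coordinate on the quotient near $o$, a basic harmonic function is the real part of a holomorphic function. So the vanishing of its Taylor polynomial of degree $N$ at $o$ amounts to $2N+1$ linear conditions. For $N\ge1$, Lemma \ref{L:circles} with $k=N$ shows that a basic $u\in\Ha_N$ satisfying these conditions is zero. Thus $b_N\le2N+1$.

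The field $Z$ commutes with $L$. By \eqref{interior}, it maps $\Ha_N$ into $\Ha_{N-2}$ for $N\ge2$, and it annihilates $\Ha_N$ for $N<2$. Its kernel consists of the basic functions. Therefore
\[
\dim\Ha_N\le\sum_{0\le j\le N/2}b_{N-2j}\le\sum_{0\le j\le N/2}\big(2(N-2j)+1\big)=\frac{(N+1)(N+2)}2 .
\]
The right-hand side is $E_N(2,1)$, so equality holds on $\mathbb H^1$.

Suppose now that equality holds on $\M$ for some $N\ge2$. Then $b_N=2N+1$. For any choice of the base point $o$, there is thus a nonzero basic $u\in\Ha_N$ whose Taylor polynomial of degree $N-1$ at $o$ vanishes. Lemma \ref{L:circles} with $k=N-1$ gives $S(o)=0$. Hence $S\equiv0$, and the universal cover of $\M$ is $\mathbb H^1$, see \cite{Ta}.

Lifting embeds $\Ha_N(\M)$ in $\Ha_N(\mathbb H^1)$, and the two spaces have the same dimension. So every element of $\Ha_N(\mathbb H^1)$ is invariant under the deck group. This space contains the three exponential coordinates, which separate points. The deck group is therefore trivial.
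\end{proof}

\end{document}
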